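\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}
\title{Classification and Regularity of Painlev\'e Multi-Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Painlev\'e solitons recently found for the Korteweg-de Vries (KdV) and Boussinesq equations have tau functions made of two self-similar terms. This letter determines all solutions of both equations whose tau function is a sum of any finite number of such terms, with arbitrary profiles, complex exponents and logarithms. They are exactly the confluent Darboux transforms, at spectral parameter zero, of Painlev\'e II and Painlev\'e IV waves, and are given by Wronskians of arbitrary order. For KdV, a nonsingular solution with real data and at most quadratic growth carries at most one soliton, and nonsingular single solitons exist for every positive exponent. For the good Boussinesq equation, we construct real nonsingular solutions that require arbitrarily many terms.
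\end{abstract}

Multi-soliton solutions of integrable equations are recognized by a simple property: their tau functions are finite sums of exponentials \cite{hirota}. Two terms give one soliton, and further terms describe interactions. Scaling symmetry singles out another family of solutions, the Painlev\'e waves. These are governed by the second Painlev\'e equation (PII) for the KdV equation \cite{FA} and by the fourth (PIV) for the Boussinesq equation \cite{CK}.

Solutions combining the two structures were obtained by Lou, Hu and Chen \cite{LHC,HLC} through the localization of nonlocal symmetries. In Ref.~\cite{LXYL}, Li, Xia, Yao and Lou named them Painlev\'e solitons and derived them for the KdV and Boussinesq equations from the residual symmetry. Jia, Hao, Yao, Wang and Lou \cite{JHYWL} then treated the AKNS system. The Painlev\'e solitons of \cite{LXYL,JHYWL} contain a single phase $a\ln t+F(\eta)$, where $\eta$ is the similarity variable, and the existence of real nonsingular ones is not examined in \cite{LXYL}. In a different direction, Adler and Kolesnikov \cite{AK} reduced KdV by several nonlocal symmetries and arrived at multi-component Painlev\'e systems.

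Repeated Darboux transformations at one spectral value are a classical tool \cite{MS}. They produce the rational KdV solutions of Adler and Moser \cite{AM} and the Bessel-type potentials of Duistermaat and Gr\"unbaum \cite{DG}, and Harrow and Hone \cite{HH} have applied them to algebraic Painlev\'e solutions. It is well known that they generate solutions. The main issue here is the converse, namely that they generate every solution of the form under study.

We consider the KdV equation
\begin{equation}
u_t=u_{xxx}+6uu_x,\qquad (n,p)=(2,3),\label{kdv}
\end{equation}
and the Boussinesq equation in its good form,
\begin{equation}
3u_{tt}+(u_{xx}+3u^2)_{xx}=0,\qquad (n,p)=(3,2).\label{bq}
\end{equation}
If $u$ solves (\ref{bq}), then $3u(x,\mathrm{i}\sqrt3\,t)$ solves $u_{tt}=(u_{xx}+u^2)_{xx}$, the form used in \cite{LXYL}. Write $\partial=\partial_x$ and $\eta=x/t^{1/p}$. A \emph{Painlev\'e wave} is a solution $u^0=t^{-2/p}U(\eta)$. We call a solution a \emph{Painlev\'e multi-soliton} if
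\begin{equation}
u=2\partial^2\ln\tau,\qquad \tau=\sum_{j=1}^{J}t^{a_j}(\ln t)^{m_j}T_j(\eta),\label{class}
\end{equation}
with $a_j\in\mathbb C$, integers $m_j\ge0$, and $T_j$ holomorphic in some disc. The Painlev\'e solitons of \cite{LXYL} are, up to a Galilean shift, the case $J=2$, $m_1=m_2=0$. We prove three results:
\begin{itemize}
\item \textbf{(A) Classification.} All solutions (\ref{class}) of both equations are found, for every $J$.
\item \textbf{(B) Nonsingular Painlev\'e II solitons.} Under a growth condition, real nonsingular KdV solutions (\ref{class}) have at most one soliton, and this bound is attained.
\item \textbf{(C) Nonsingular Painlev\'e IV multi-solitons.} For (\ref{bq}) there are real nonsingular solutions that require arbitrarily large $J$.
\end{itemize}
The classification is local and complex analytic, so it covers both forms of the Boussinesq equation. In proving it we shrink domains and move base points freely.

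Both equations can be written as $[\partial_t-B,L]=0$, with respectively
\begin{align}
L&=\partial^2+u, & B&=4\partial^3+6u\partial+3u_x,\\
L&=\partial^3+\tfrac32u\partial+\tfrac34(u_x+v), & B&=\partial^2+u.
\end{align}
The field $v$ occurs only for (\ref{bq}) and is determined up to a constant by
\begin{equation}
v_x=u_t,\qquad 3v_t+(u_{xx}+3u^2)_x=0.\label{v}
\end{equation}

We use the Darboux--Crum theorem \cite{MS} in the following form. Let $u^0$ be any solution, with operators $L^0,B^0$. Let $W$ be a finite-dimensional space of solutions of $\psi_t=B^0\psi$ such that $L^0W\subset W$, and let $\Wr W$ be the Wronskian of a basis. Then
\begin{equation}
u=u^0+2\partial^2\ln\Wr W\label{wr}
\end{equation}
is a solution, and the monic differential operator $P$ of order $\dim W$ annihilating $W$ satisfies
\begin{equation}
LP=PL^0,\qquad(\partial_t-B)P=P(\partial_t-B^0).\label{int}
\end{equation}
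Conversely, every monic $P$ satisfying (\ref{int}) arises in this way. Indeed, the commuting operators $L^0$ and $\partial_t-B^0$ preserve $\ker P$, and one takes for $W$ the solutions of $\psi_t=B^0\psi$ in $\ker P$.

Now let $u^0$ be a Painlev\'e wave and put $E=x\partial+pt\partial_t$. By (\ref{v}), $(E+3)v^0$ is constant, and we normalize $v^0$ so that it vanishes. Define
\[
\mathcal N_m=\{\psi:\ (L^0)^m\psi=0,\ \psi_t=B^0\psi\},\qquad \mathcal N=\bigcup_m\mathcal N_m .
\]
The space $\mathcal N_m$ has dimension $nm$. It is invariant under $E$, because $[E,L^0]=-nL^0$ and $[E,\partial_t-B^0]=-p(\partial_t-B^0)$.

\medskip\noindent
\textbf{Result A.} \emph{A function $u$ is a Painlev\'e multi-soliton of (\ref{kdv}) or (\ref{bq}) if and only if it is given by (\ref{wr}), where $u^0$ is a Painlev\'e wave and $W\subset\mathcal N$ is a finite-dimensional $L^0$-invariant subspace. If the $a_j$ and $T_j$ are real, then $u^0$ and $P$ can be taken real.}
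\medskip

Sufficiency is immediate. Since $E$ acts on the finite-dimensional space $\mathcal N_m$, the elements of that space are sums of the type (\ref{class}). Such sums form a ring closed under $\partial$, and $u^0=2\partial^2\ln T(\eta)$ for a suitable $T$.

For necessity we first prove, in Steps 1 and 2, a fact that does not involve scaling: \emph{solutions whose tau function depends polynomially on a parameter are related by Darboux transformations.} The use of poles in an auxiliary parameter follows Akhmetshin, Krichever and Volvovski \cite{AKV}, and the local residue induction in Step 1 is due to Krichever \cite{Kr}.

\medskip\noindent
\textbf{Step 1: a wave function with simple poles.}
Let $\tau(x,t,z)$ be a polynomial in $z$ with holomorphic coefficients, and suppose that $u=2\partial^2\ln\tau$ is a solution identically in $z$. Its limit $u^\infty$ as $z\to\infty$ is the solution given by the leading coefficient of $\tau$. Let $z_i(x,t)$ be the distinct roots of $\tau$ that depend on $x$. We work on a polydisc where $u^\infty$ and the $z_i$ are holomorphic and where $z_{i,x}$ and $z_i-z_j$ $(i\ne j)$ have no zeros.

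Let $\mathcal K$ be the ring generated by the holomorphic functions of $(x,t)$ and the fractions $(z-z_i)^{-1}$. Since $\partial$ raises the order of every pole,
\begin{equation}
g\in\mathcal K,\quad g_x=0\quad\Longrightarrow\quad g=g|_{z=\infty}.\label{prin}
\end{equation}

Solve $z=z_i(x,t)$ as $x=X(t,z)$ and put $y=x-X$. A root of multiplicity $m$ gives $u=-2m/y^2+O(1)$, and the most singular term of the equation forces $m=1$. Hence
\[
u=u^\infty+2\sum_i\partial^2\ln(z-z_i).
\]
For (\ref{bq}) we fix $v^\infty$ and put $v=v^\infty+2\sum_i\partial\partial_t\ln(z-z_i)$. The first relation in (\ref{v}) is then clear, and the second follows from (\ref{bq}) and (\ref{prin}).

Set $\epsilon=0$ for KdV and $\epsilon=1$ for Boussinesq, and write $u=-2/y^2+\beta_0+\beta_1y+\cdots$. Then
\[
u_{xx}+3u^2=-12\beta_0/y^2-12\beta_1/y+O(1).
\]
The coefficient of $y^{-2}$ in (\ref{kdv}), or of $y^{-3}$ in (\ref{bq}), gives
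\begin{equation}
2\beta_1+\epsilon X_{tt}=0.\label{pole}
\end{equation}

Let $\lambda=k^n$, and let $e$ denote $\exp(kx+4k^3t)$ for KdV and $\exp(kx+k^2t)$ for Boussinesq. The system $L^\infty\psi=\lambda\psi$, $\psi_t=B^\infty\psi$ has a formal solution $\psi^\infty=e\sum_{j\ge0}\xi^\infty_jk^{-j}$ with $\xi_0^\infty=1$ \cite{Dickey}. We seek a solution $\psi=e\sum_{j\ge0}\xi_jk^{-j}$ of the system for $u$ such that each $\xi_j\in\mathcal K$ has at most simple poles and equals $\xi_j^\infty$ at $z=\infty$. The Lax equation of second order in $x$ reads
\begin{equation}
2\xi_{j+1,x}=-H\xi_j,\qquad H=\partial^2+u-\epsilon\partial_t.\label{rec}
\end{equation}
If $\xi_j=r/y+r_0+r_1y+\cdots$, with coefficients depending on $(t,z)$, then
\begin{equation}
H\xi_j=-\frac{2r_0+\epsilon rX_t}{y^2}+\frac{\beta_0r-2r_1-\epsilon r_t}{y}
+\beta_0r_0+\beta_1r-\epsilon r_{0,t}+\epsilon r_1X_t+O(y).\label{Hxi}
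\end{equation}

Assume that the residue of $H\xi_j$ in $y$ vanishes at every pole. This holds for $\xi_0=1$. Put $\tilde r=-r_0-\epsilon rX_t/2$ and choose $g_i(x,t)$ so that $g_i/(z-z_i)=\tilde r/y+O(1)$. The element
\[
H\xi_j+2\partial\sum_i\frac{g_i}{z-z_i}
\]
of $\mathcal K$ has no poles, so it equals its value $-2\xi^\infty_{j+1,x}$ at infinity. Therefore $\xi_{j+1}=\xi^\infty_{j+1}+\sum_ig_i/(z-z_i)$ solves (\ref{rec}). If $\tilde r_1$ is its coefficient of $y$, then $-2\tilde r_1$ is the constant term of (\ref{Hxi}). Using $\epsilon^2=\epsilon$ and (\ref{pole}), we obtain
\[
\res H\xi_{j+1}=\beta_0\tilde r-2\tilde r_1-\epsilon\tilde r_t
=\tfrac12r(2\beta_1+\epsilon X_{tt})-\tfrac12\epsilon X_t\res H\xi_j=0 .
\]
This completes the induction. By (\ref{prin}), $\psi$ is uniquely determined by $\psi^\infty$.

The other Lax equation holds as well. Its defect is a formal series that again solves the second order equation, because $[\partial_t-B,L]=0$. The leading coefficient of the defect is therefore independent of $x$. It lies in $\mathcal K$ and vanishes at $z=\infty$, so it is zero by (\ref{prin}).

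\medskip\noindent
\textbf{Step 2: the Darboux operator.}
We have $\psi=\psi^\infty+\sum_iR_i/(z-z_i)$, with $R_i$ independent of $z$. The coefficient of $(z-z_i)^{-2}$ in the second order Lax equation gives
\begin{equation}
R_{i,x}=\frac{z_{i,xx}+\epsilon z_{i,t}}{2z_{i,x}}R_i+z_{i,x}\Big(\psi^\infty+\sum_{j\ne i}\frac{R_j}{z_i-z_j}\Big).\label{Rx}
\end{equation}
Take the residues of $L\psi=\lambda\psi$ at the points $z=z_i$ and eliminate all $x$-derivatives of the column $R=(R_i)$ by (\ref{Rx}). The outcome is
\begin{equation}
\lambda R=\Lambda R+D\psi^\infty,\label{Lam}
\end{equation}
where the matrix $\Lambda(x,t)$ and the column $D$ of differential operators do not depend on $k$. The construction shows the following.
\begin{itemize}
\item[(i)] The entries of $\Lambda$ are universal rational expressions in $z_i,u^\infty,v^\infty$ and their derivatives. They have weight $n$ when $z_i,\partial,\partial_t,u^\infty,v^\infty$ have weights $0,1,p,2,3$.
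\item[(ii)] Multiplying all $z_i$ by one nonzero constant leaves $\Lambda$ unchanged, and relabelling them conjugates $\Lambda$.
\end{itemize}

Write $\vec\psi=(\psi,\dots,\partial^{n-1}\psi)^{\mathsf T}$. The Lax equations become $\vec\psi_x=A\vec\psi$, $\vec\psi_t=\tilde A\vec\psi$, where $A,\tilde A$ are polynomial in $\lambda$ and $\operatorname{tr}A=0$. Solving (\ref{Lam}) for $R$ gives $\vec\psi=M\vec\psi^\infty$, where $M$ is rational in $\lambda$ with poles only at eigenvalues of $\Lambda$. The components of $\vec\psi^\infty/e$ begin with $1,k,\dots,k^{n-1}$, so they are independent over Laurent series in $1/\lambda$. Consequently
\begin{equation}
M_x=AM-MA^\infty,\qquad M_t=\tilde AM-M\tilde A^\infty.\label{M}
\end{equation}
Thus $\det M$ is independent of $x$. Applying (\ref{prin}) to its expansion in $1/\lambda$ gives $\det M=1$.

Fix a value $z=z_*$ with $\tau(x,t,z_*)\not\equiv0$. A pole of $M$ in $\lambda$ cannot move with $x$ or $t$, since the left side of one of the equations (\ref{M}) would then have a pole of higher order than the right side. So the monic least common denominator $Q(\lambda)$ of $M$ has constant coefficients. Replacing $\lambda^j\psi^\infty$ by $(L^\infty)^j\psi^\infty$, we get
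\[
Q(\lambda)\psi=P\psi^\infty
\]
with a differential operator $P$, which is monic by comparison of leading terms. No nonzero differential operator in $x$ annihilates $\psi^\infty$. Hence $P$ satisfies (\ref{int}) and carries $u^\infty$ to $u|_{z=z_*}$.

Suppose that $P\phi=0$ and $L^\infty\phi=\lambda_0\phi$ with $\phi\neq0$. Then $(QM)(\lambda_0)\vec\phi=0$, and $\det(QM)=Q^n$ gives $Q(\lambda_0)=0$. We conclude:
\begin{itemize}
\item[(iii)] Every eigenvalue of $L^\infty$ on $\ker P$ is a constant eigenvalue of $\Lambda$.
\end{itemize}
If $\tau$, $v^\infty$ and $z_*$ are real, we choose $\psi^\infty$ real. Then $\psi$ is real by uniqueness, and so is $P$.

\medskip\noindent
\textbf{Step 3: deformation to a Painlev\'e wave.}
Group (\ref{class}) as $\tau=\sum_at^aS_a(\eta,\ln t)$, with distinct exponents $a$ and with $S_a\ne0$ polynomial in $\ln t$. The exponents and $1/p$ generate a free abelian group $\Gamma\subset\mathbb C$. Choose a homomorphism $\omega:\Gamma\to\mathbb Z$ that separates the exponents and has $\omega(1/p)\ne0$.

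Let $\mathcal F$ be the field generated by the $t^a$ $(a\in\Gamma)$, $\ln t$ and the meromorphic functions of $\eta$. The functions $t^a(\ln t)^m$ are linearly independent over the functions of $\eta$. Hence each of the substitutions
\[
\sigma_c:\ t^a\mapsto c^{\omega(a)}t^a\quad(c\ne0),\qquad\qquad \ln t\mapsto\ln t+c,
\]
with the remaining generators fixed, is an automorphism of $\mathcal F$ commuting with $\partial_\eta$ and $E$. We have $t^{1/p}\partial=\partial_\eta$ and $pt\partial_t=E-\eta\partial_\eta$. So the equation for $t^{2/p}u=2\partial_\eta^2\ln\tau$ involves only $\eta$, $\partial_\eta$ and $E$, and both automorphisms carry tau functions of solutions to tau functions of solutions.

Let $a_-$ and $a_+$ be the exponents with least and greatest $\omega$. We obtain two polynomial families of solutions,
\[
\tau_1(z)=z^{-\omega(a_-)}\sigma_z\tau,\qquad \tau_2(z)=S_{a_+}(\eta,\ln t+z).
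\]
The leading coefficient of $\tau_2$ depends only on $\eta$ and defines a Painlev\'e wave $u^0$. The leading coefficient of $\tau_1$ is $t^{a_+}\tau_2(0)$, and $\tau_1(1)=\tau$. Apply Step 2 to $\tau_2$ with $z_*=0$ and $v^\infty=v^0$. Then apply it to $\tau_1$ with $z_*=1$, taking for $v^\infty$ the field just obtained. The product of the two operators carries $u^0$ to $u$.

It remains to show that both steps take place at $\lambda=0$. Extend $\sigma_c$ to the algebraic closure of $\mathcal F$. It still commutes with $\partial_\eta$ and $E$, since derivations extend uniquely. For either family, $\sigma_c$ fixes $t^{2/p}u^\infty$ and $t^{3/p}v^\infty$, and it permutes the $z_i$ up to a common constant factor. By (i) and (ii), it fixes the characteristic polynomial of $t^{n/p}\Lambda$.

If a constant $\lambda_0$ is an eigenvalue of $\Lambda$, then $c^{\omega(n/p)}\lambda_0t^{n/p}$ is therefore a root of this polynomial for every $c\ne0$. As $\omega(n/p)\neq0$, this forces $\lambda_0=0$. By (iii) and (\ref{int}), $L^0$ is nilpotent on the kernel of the product operator. Thus $W\subset\mathcal N$, and Result A is proved.

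The same two families can be formed for $\tau=\sum_je^{a_jt}t^{m_j}T_j(x-ct)$, a form that includes the elliptic solitons. Steps 1 and 2 then show that every such solution is a Darboux transform of a travelling wave.

We next make (\ref{wr}) explicit. Let $\rho_1,\dots,\rho_n$ be the eigenvalues of $E$ on $\mathcal N_1$, and consider the generic situation $\rho_i-\rho_j\notin n\mathbb Z$ for $i\ne j$. The eigenvalues $\rho_i+nl$ $(l\geq0)$ of $E$ on $\mathcal N$ are then simple. So $\mathcal N$ has a basis with
\[
E\psi_{i,l}=(\rho_i+nl)\psi_{i,l},\qquad L^0\psi_{i,l}=\psi_{i,l-1},
\]
where $\psi_{i,l}=0$ for $l<0$. On solutions of the Lax pair, $E$ acts as $x\partial+ptB^0$. Reducing derivatives by $L^0\psi=\lambda\psi$ expresses its action on $\vec\psi$ by a matrix $\mathcal E(\lambda)=\mathcal E_0+\lambda\mathcal E_1+\lambda^2\mathcal E_2$. The eigenvalues of $\mathcal E_0$ are the $\rho_i$, so for $l\geq1$
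\begin{equation}
\vec\psi_{i,l}=(\rho_i+nl-\mathcal E_0)^{-1}\big(\mathcal E_1\vec\psi_{i,l-1}+\mathcal E_2\vec\psi_{i,l-2}\big).\label{alg}
\end{equation}

If $W\supset\mathcal N_1$, then $P$ has the right factor $L^0$, which can be removed without changing $u$. We may therefore take $W$ to be spanned by at most $n-1$ Jordan chains of the form
\begin{equation}
\phi_j=\sum_{i=1}^n\sum_{l=0}^jc_{i,j-l}\,\psi_{i,l},\qquad 0\le j<N,\label{chain}
\end{equation}
each with its own length $N$ and arbitrary constants $c_{i,l}$. Once the $\psi_{i,0}$ are known, (\ref{alg}) and (\ref{chain}) give the solutions of every order with no further integration.

\medskip\noindent
\textbf{Case 1: the KdV equation.}
With $w=x+6tu^0$ one finds
\[
\mathcal E(\lambda)=\frac12+\begin{pmatrix}-w_x/2&w+12t\lambda\\ (w+12t\lambda)(\lambda-u^0)-w_{xx}/2&w_x/2\end{pmatrix}.
\]
The exponents are $\frac12\pm\nu$, where
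\begin{equation}
\nu^2=\tfrac14w_x^2-\tfrac12ww_{xx}-\frac{w-x}{6t}\,w^2.\label{p34}
\end{equation}
Up to scaling this is the Painlev\'e XXXIV equation, which is equivalent to PII \cite{FA}. The substitution $w=3t^{1/3}/F_\eta$, $\nu=3a$ turns it into
\[
6F_\eta F_{\eta\eta\eta}-9F_{\eta\eta}^2+2\eta F_\eta^2-6F_\eta-12a^2F_\eta^4=0.
\]
This is the reduction behind the extended PII equation of \cite{LXYL}, which therefore defines no new background waves.

For $\nu\notin\mathbb Z$ we have
\[
\psi_{\pm,0}=\sqrt w\,e^{\pm\theta},\qquad \mathrm d\theta=\nu\,\frac{\mathrm dx+2u^0\mathrm dt}{w}.
\]
A chain of length one gives the known single soliton $u=u^0+2\partial^2\ln(\sqrt w\cosh\theta)$. For length two, the Lax equations show that $f=\Wr(\phi_0,\phi_1)$ satisfies $f_x=\phi_0^2$ and $f_t=-2u^0\phi_0^2-4\phi_{0,x}^2$, whence
\begin{equation}
Ef=(x-6tu^0)\phi_0^2-12t\phi_{0,x}^2.\label{Ef}
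\end{equation}
Take $\phi_0=c_+\psi_{+,0}+c_-\psi_{-,0}$ and separate homogeneous parts. This yields the four-term solution
\begin{equation}
u=u^0+2\partial^2\ln\Big[c_0+c_+c_-g_{+-}+\frac{c_+^2g_{++}}{2+2\nu}e^{2\theta}+\frac{c_-^2g_{--}}{2-2\nu}e^{-2\theta}\Big],
\end{equation}
where $g_{ij}=w(x-6tu^0-12tq_iq_j)$ and $q_\pm=(w_x\pm2\nu)/(2w)$.

We call a multi-soliton \emph{real} if its $a_j$ and $T_j$ are real, and \emph{nonsingular} if it extends real analytically to the half-plane $x\in\mathbb R$, $t>0$.

\medskip\noindent
\textbf{Result B.} \emph{A real nonsingular Painlev\'e multi-soliton of (\ref{kdv}) with $u(x,1)\le C(1+x^2)$ has a representation as in Result A with $\dim W\le1$. For every $a>0$ there is such a solution that is not a Painlev\'e wave and has $\tau=T_1(\eta)+t^aT_2(\eta)$.}
\medskip

To prove the first assertion, choose a real representation with $d=\dim W$ minimal, and suppose that $d\ge2$. Then $W$ is spanned by one real chain $\psi_0,\dots,\psi_{d-1}$. The functions $\psi_0$ and $E\psi_0$ are independent, for otherwise $u^0+2\partial^2\ln\psi_0$ would be a real Painlev\'e wave giving a smaller $d$. Extend the chain to a real series $\psi(\lambda)=\sum_j\psi_j\lambda^j$ solving the Lax pair of $u^0$.

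The idea is to compare $u$ with its rescaled copy $u^\delta=e^{2\delta}u(e^\delta x,e^{3\delta}t)$ for small real $\delta\ne0$. This copy is obtained from $u^0$ by the operator $P^\delta$ built from the first $d$ coefficients of
\[
\psi^\delta(\lambda)=\psi(e^\delta x,e^{3\delta}t,e^{-2\delta}\lambda).
\]
Since $\psi_0$ and $\psi_0^\delta$ are independent, the $3d$ functions $\psi_0,\dots,\psi_{d-1},\psi^\delta_0,\dots,\psi^\delta_{2d-1}$ form a basis of the kernel of $P^\delta(L^0)^d$. Putting $\phi(\lambda)=P\psi^\delta(\lambda)=\sum_j\phi_j\lambda^j$, we obtain
\[
u^\delta=u+2\partial^2\ln\Wr(\phi_0,\dots,\phi_{2d-1}).
\]
The series $\phi$ solves the Lax pair of $u$, so the $\phi_j$ extend to the half-plane. As $\phi_0\not\equiv0$, they are independent on each line $t=\mathrm{const}$. Both $u$ and $u^\delta$ are nonsingular, so this Wronskian has no zeros.

Define the real symmetric matrix $\Omega=(\Omega_{ij})_{0\le i,j<d}$ by
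\begin{equation}
\sum_{i,j\geq0}\Omega_{ij}\lambda^i\mu^j=\frac{\phi_x(\lambda)\phi(\mu)-\phi(\lambda)\phi_x(\mu)}{\lambda-\mu},
\qquad\text{so that}\quad\partial\Omega_{ij}=\phi_i\phi_j.\label{Om}
\end{equation}
Write $\phi_x/\phi=\sum_jh_j\lambda^j$. By $L\phi=\lambda\phi$, row operations turn the rows of the Wronskian into the coefficient rows of $\lambda^j\phi$ and $\lambda^j\phi_x$ $(j<d)$ modulo $\lambda^{2d}$. Dividing these series by $\phi$ shows that the Wronskian equals $\pm\phi_0^{2d}\det(h_{i+j+1})$. Dividing (\ref{Om}) by $\phi(\lambda)\phi(\mu)$ gives $\det\Omega=\phi_0^{2d}\det(h_{i+j+1})$. Hence $\Omega$ is nondegenerate, and has constant signature, on the whole half-plane.

This signature is indefinite. Indeed,
\[
\phi=\lambda^d\chi(\lambda)+\delta\hat\chi(\lambda)+O(\delta^2),
\]
where $\chi_0=P\psi_d$ and $\hat\chi_0=PE\psi_0$ are independent elements of $\ker L$. Thus $\kappa=\chi_{0,x}\hat\chi_0-\chi_0\hat\chi_{0,x}\ne0$. In (\ref{Om}), the term of order $\delta^0$ is divisible by $\lambda^d\mu^d$. The term of order $\delta$ has lowest homogeneous part $\kappa(\lambda^d-\mu^d)/(\lambda-\mu)$. At a fixed point we therefore have
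\[
\Omega_{00}=O(\delta^2),\qquad\Omega_{0,d-1}=\kappa\delta+O(\delta^2),\qquad\Omega_{d-1,d-1}=O(\delta).
\]
The corresponding principal minor is negative for small $\delta$. We fix such a $\delta$.

Now set $t=1$. Since $\Omega(x)$ is nondecreasing, the nonempty compact sets $\{c\in\mathbb R^d:|c|=1,\ c^{\mathsf T}\Omega(x)c\le0\}$ are nested and have a common point $c$. By (\ref{Om}), $g=\sum_jc_j\phi_j$ lies in $L^2(0,\infty)$. We claim that $\Omega_{00}\le0$ everywhere. This is clear if $c_1=\dots=c_{d-1}=0$.

Otherwise we use Kato's theorem \cite{Kato}: for smooth real $u\le C(1+x^2)$, every power of $L$ is essentially self-adjoint on $C_0^\infty(\mathbb R)$. Cut $g$ off smoothly near $-\infty$. The resulting function is in $L^2$, and its image under $L^d$ has compact support. It therefore lies in the domain of the $d$th power of the self-adjoint closure of $L$. So all $L^jg$ belong to $L^2(0,\infty)$, and hence so do $\phi_0$ and $\phi_1$. Since $L$ is in the limit point case, their Wronskian $\Omega_{00}$ tends to $0$ at $+\infty$. As $\Omega_{00}$ is nondecreasing, the claim follows.

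The same argument at $-\infty$, applied to the positive directions of $\Omega$, gives $\Omega_{00}\ge0$ everywhere. Then $\phi_0^2=\partial\Omega_{00}\equiv0$, a contradiction. Thus $d\le1$.

For the second assertion, put $\alpha=(3a-1)/2>-1/2$. Claeys, Kuijlaars and Vanlessen \cite{CKV} proved that for such $\alpha$ the Hastings--McLeod solution of
\[
q''=2q^3+sq-\alpha
\]
has no real poles. It is real, with $q\sim\sqrt{-s/2}$ as $s\to-\infty$ and $sq\to\alpha$ as $s\to+\infty$. Let
\[
s=-\frac{x}{(3t)^{1/3}},\qquad\Psi=\exp\int_0^sq,\qquad I=\int_{-\infty}^s\Psi^2.
\]
Then $u^0=-(3t)^{-2/3}(q'+q^2)$ is a Painlev\'e wave and $\phi_0=t^{\alpha/3}\Psi$ belongs to $\mathcal N_1$. Moreover,
\begin{equation}
(2q^2-2q'+s)\Psi^2=3aI.\label{I}
\end{equation}
The two sides have the same derivative by PII. A nonzero difference would make $q'$ grow like $\Psi^{-2}$, with a fixed sign, as $s\to-\infty$, contrary to the asymptotics of $q$.

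By (\ref{Ef}) and (\ref{I}), $\Wr(\phi_0,\phi_1)=\mathrm{const}-3^{1/3}t^aI$. The constant can be chosen freely by adding an element of $\mathcal N_1$ to $\phi_1$. Hence
\begin{equation}
u=-(3t)^{-2/3}(q'+q^2)+2\partial^2\ln\big(1+c\,t^aI(s)\big),\qquad c>0,\label{HM}
\end{equation}
is a real nonsingular solution. It is not scale invariant, because scaling changes $c$ and $I''\not\equiv0$.

To check the growth, l'H\^opital's rule gives $I/\Psi^2\sim(2|s|)^{-1/2}$ at $-\infty$ and $I/\Psi^2\sim s/(3a)$ at $+\infty$. So $q'=O(|s|)$ by (\ref{I}). The function $G=(\ln(1+cI))'$ satisfies $0<G<\Psi^2/I$ and $G'=2qG-G^2$. Therefore $u(x,1)=O(|x|)$, and Result B is proved. Formula (\ref{HM}) is an instance of the double commutation method \cite{GT}.

\medskip\noindent
\textbf{Case 2: the Boussinesq equation.}
Here $\mathcal N_1$ has dimension three, so a chain of length one already gives three terms:
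\[
u=u^0+2\partial^2\ln(c_1\psi_{1,0}+c_2\psi_{2,0}+c_3\psi_{3,0}).
\]
By Result A, the backgrounds are ordinary PIV waves at every order. In agreement with this, the extended PIV equation of \cite{LXYL},
\[
h_{\zeta\zeta}=\frac{h_\zeta^2}{2h}+\frac32h^3+4b_1\zeta h^2+2(b_1^2\zeta^2-\alpha)h+\frac\beta h,\qquad b_1\neq0,
\]
becomes the standard PIV equation with parameters $(\alpha/b_1,\beta/b_1^2)$ under $h(\zeta)=\sqrt{b_1}\,\tilde h(\sqrt{b_1}\,\zeta)$.

For (\ref{bq}), regularity places no bound on the number of terms.

\medskip\noindent
\textbf{Result C.} \emph{Let $N\ge1$, $b>N-1$, $\gamma>0$ and $Y(k)=k^{-1}+\gamma\sgn k$. Then}
\begin{align}
u&=-\frac{x^2}{2t^2}-\frac{b+N}{t}+2\partial^2\ln Z,\label{uZ}\\
Z&=\int_{\mathbb R^N}\prod_{i<j}|k_i-k_j|\,|Y(k_i)-Y(k_j)|\prod_{i=1}^N|k_i|^{b-1}e^{k_ixt-k_i^2t^3/3}\,\mathrm dk_i\label{Z}
\end{align}
\emph{is a real nonsingular Painlev\'e multi-soliton of (\ref{bq}). Every representation (\ref{class}) of it has $J\ge\lfloor N/2\rfloor+1$.}
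\medskip

At $\gamma=0$, the integral (\ref{Z}) is a Hankel determinant of parabolic cylinder functions, of the kind known to solve PIV \cite{CJ}. The parameter $\gamma$ breaks the scale invariance.

Equation (\ref{bq}) is invariant under $t\mapsto-t$, and we first work in $t<0$. Take the Painlev\'e wave
\[
u^0=-\frac{x^2}{2t^2}+\frac bt,\qquad v^0=\frac{x^3}{3t^3}-\frac{bx}{t^2},
\]
and put $e_k=|t|^{b+1/2}\exp\big(x^2/(4t)+kxt+k^2t^3/3\big)$. Differentiation gives $\partial_te_k=B^0e_k$ and
\[
L^0e_k=\big(\tfrac32(b+1)k+\tfrac32k^2xt+k^3t^3\big)e_k=\tfrac32|k|^{1-b}\partial_k\big(|k|^{b+1}e_k\big).
\]
The integrals
\[
\phi_j=\int_{\mathbb R}(\sgn k)^{N-1}Y(k)^j|k|^{b-1}e_k\,\mathrm dk,\qquad0\le j<N,
\]
converge because $b>N-1$. Integrate by parts on each half-line, using $Y'=-k^{-2}$. The boundary terms vanish, and $L^0\phi_j=\frac32j\phi_{j-1}$. So the $\phi_j$ span an $L^0$-invariant subspace of $\mathcal N$.

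By Andr\'eief's identity, their Wronskian is a function of $t$ times
\[
\int_{\mathbb R^N}\prod_{i<j}(k_i-k_j)\big(Y(k_i)-Y(k_j)\big)\prod_i(\sgn k_i)^{N-1}|k_i|^{b-1}e_{k_i}\,\mathrm dk_i .
\]
Each factor $(k_i-k_j)(Y(k_i)-Y(k_j))$ has the sign of $-k_ik_j$. The whole integrand therefore has a constant sign, and the Wronskian never vanishes. The common factor $e^{Nx^2/(4t)}$ adds $N/t$ to $u$. Replacing $(t,k_i)$ by $(-t,-k_i)$ gives (\ref{uZ}) and (\ref{Z}).

To count the terms, substitute $k_i=t^{-3/2}\kappa_i$. The parameter $\gamma$ appears only for pairs of opposite sign, through the factors $|\kappa_i|^{-1}+|\kappa_j|^{-1}+2\gamma t^{-3/2}$. Thus, up to a power of $t$,
\[
Z=\sum_{m=0}^{\lfloor N^2/4\rfloor}(\gamma t^{-3/2})^mZ_m(\eta),\qquad Z_m>0 .
\]
The orthants contributing to $Z_m$ are those with $l$ positive coordinates, where $l(N-l)\ge m$. Let $l_m$ be the largest such $l$. The exponent in the integrand is $\sum_i(\kappa_i\eta-\kappa_i^2/3)$, so Laplace's method gives
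\[
\ln Z_m\sim\tfrac34l_m\eta^2,\qquad\eta\to+\infty.
\]
The numbers $l_m$ take every integer value from $\lceil N/2\rceil$ to $N$. Hence, as $t$ varies, the tau function $\tau$ of (\ref{uZ}) spans a space of functions of $\eta$ of dimension at least $\lfloor N/2\rfloor+1$.

Any other tau function (\ref{class}) of $u$ has the form $\tilde\tau=e^{f_1(t)\eta+f_0(t)}\tau$. All the functions $e^{f_1(t)\eta}$ then lie in one finitely generated field of functions of $\eta$. Exponentials with rationally independent exponents are algebraically independent, so $f_1$ takes only countably many values. Being continuous, it is constant. The spaces spanned by $\tilde\tau$ and $\tau$ thus have equal dimension, and that dimension is at most the number of terms of $\tilde\tau$. This proves Result C.

In summary, the two-term Painlev\'e solitons of \cite{LXYL} belong to a family that can be described completely:
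\begin{itemize}
\item \textbf{Painlev\'e II multi-solitons} of the KdV equation are Wronskians of one Jordan chain at $\lambda=0$. The real nonsingular ones with at most quadratic growth are single solitons or pure Painlev\'e waves.
\item \textbf{Painlev\'e IV multi-solitons} of the Boussinesq equation are Wronskians of at most two such chains. For the good equation they include real nonsingular solutions with arbitrarily many terms.
\end{itemize}

The following questions are not settled here:
\begin{itemize}
\item Result A covers $u_{tt}=(u_{xx}+u^2)_{xx}$, but the substitution leading to that equation does not preserve reality. Which of its multi-solitons are real and nonsingular?
\item Does Result B remain true without the growth condition, or when complex conjugate pairs of exponents are allowed?
\item Is there a similar classification for the AKNS Painlev\'e solitons of \cite{JHYWL}?
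\end{itemize}

\begin{thebibliography}{99}
\bibitem{hirota} Hirota R 1971 Phys. Rev. Lett. \textbf{27} 1192
\bibitem{FA} Fokas A S and Ablowitz M J 1982 J. Math. Phys. \textbf{23} 2033
\bibitem{CK} Clarkson P A and Kruskal M D 1989 J. Math. Phys. \textbf{30} 2201
\bibitem{LHC} Lou S Y, Hu X R and Chen Y 2012 J. Phys. A: Math. Theor. \textbf{45} 155209, arXiv:1201.3409
\bibitem{HLC} Hu X R, Lou S Y and Chen Y 2012 Phys. Rev. E \textbf{85} 056607
\bibitem{LXYL} Li Y, Xia Y R, Yao R X and Lou S Y 2025, Residual symmetry reductions and Painlev\'e solitons, arXiv:2511.09077
\bibitem{JHYWL} Jia M, Hao X Z, Yao R X, Wang F R and Lou S Y 2026 arXiv:2602.04498
\bibitem{AK} Adler V E and Kolesnikov M P 2023 arXiv:2304.11590
\bibitem{MS} Matveev V B and Salle M A 1991, Darboux transformations and solitons, Springer, Berlin
\bibitem{AM} Adler M and Moser J 1978 Commun. Math. Phys. \textbf{61} 1
\bibitem{DG} Duistermaat J J and Gr\"unbaum F A 1986 Commun. Math. Phys. \textbf{103} 177
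\bibitem{HH} Harrow J W E and Hone A N W 2025 arXiv:2503.12696
\bibitem{AKV} Akhmetshin A A, Krichever I M and Volvovski Yu S 2002 Funct. Anal. Appl. \textbf{36} 253, arXiv:hep-th/0203192
\bibitem{Kr} Krichever I 2006, Integrable linear equations and the Riemann--Schottky problem, Progr. Math. \textbf{253} 497
\bibitem{Dickey} Dickey L A 2003, Soliton equations and Hamiltonian systems, 2nd edition, World Scientific, Singapore
\bibitem{Kato} Kato T 1973 J. Funct. Anal. \textbf{12} 415
\bibitem{CKV} Claeys T, Kuijlaars A B J and Vanlessen M 2008 Ann. Math. \textbf{168} 601
\bibitem{GT} Gesztesy F and Teschl G 1996 Proc. Amer. Math. Soc. \textbf{124} 1831
\bibitem{CJ} Clarkson P A and Jordaan K 2014 Constr. Approx. \textbf{39} 223, arXiv:1301.4134
\end{thebibliography}

\end{document}
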